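\documentclass[a4paper, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, url, hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
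\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Singular points near the boundary of weight space]{Singular points of the eigencurve near the boundary of weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper shows that the eigencurve need not be a disjoint union of annuli near the boundary of weight space. For every prime $p$ there are tame levels at which the cuspidal eigencurve has infinitely many singular points over every boundary annulus, however thin. This disproves the `union of annuli' form of the halo conjecture of Coleman--Mazur and Buzzard--Kilford. The form of the conjecture which concerns slopes is a known theorem, and is used in the proof.

The singular points are crossings between components which are old and new at an auxiliary prime. They have positive slope, but their existence is forced by a congruence modulo $p$ along an ordinary family with complex multiplication.
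\end{abstract}
\maketitle

\section{Introduction}
In \cite{BK}, Buzzard and Kilford computed the part of the $2$-adic eigencurve of tame level $1$ which lies over the boundary of weight space. It is an infinite disjoint union of annuli, and on each annulus the slope tends to zero at the boundary. Roe \cite{Roe} found the same picture for $p=3$. The expectation that it holds in general goes back to questions of Coleman and Mazur \cite{CM}, and is called the halo conjecture. It appears in the literature in two forms. The first, stated for example in \cite[Introduction, Application F]{LTXZ}, says that near the boundary the eigencurve is a disjoint union of annuli, each finite and flat over a weight annulus. The second \cite[Conjecture 1.2]{LWX} asks only for a decomposition into finite flat pieces, and predicts the slopes on them. The second form was proved by Liu, Wan and Xiao \cite{LWX} for definite quaternion algebras, and by Diao and Yao \cite{DY} for modular forms. It is refined in \cite{LTXZ} under hypotheses on the residual representation. These theorems do not determine the shape of a piece whose degree is greater than one.

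In this paper we show that the first form is false, for every $p$. In fact the eigencurve need not become \emph{smooth} near the boundary.

We need a little notation to state a version of the main result, Theorem \ref{main}. Let $v$ be the $p$-adic valuation with $v(p)=1$. Weight space is a finite union of open unit discs $\cW_\omega$ with coordinate $T$, and we write $\cW_\omega(\epsilon)$ for the boundary annulus $0<v(T)<\epsilon$. Let $\cC(N)$ be the reduced cuspidal eigencurve of tame level $\Gamma_1(N)$.\footnote{It is built from $U_p$ and the Hecke operators away from $Np$. For the variant using all Hecke operators see Remark \ref{full}.} Choose an imaginary quadratic field $K$ in which $p$ splits, of discriminant $d_K$, and a prime $\ell_0\ge 7$ which is inert in $K$. Put $N_0=|d_K|\ell_0^2$. We call a prime $\ell\neq\ell_0$ \emph{admissible} if it is inert in $K$ and $\ell\equiv-1 \bmod p$.\footnote{All primes $\ell\ne \ell_0$ with $\ell\equiv -1\bmod p|d_K|$ are admissible, so these primes have positive density.}

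\begin{theor}
There is a set of primes $\cE$ with $\sum_{\ell\in\cE}1/\ell<\infty$ such that the following holds for all admissible $\ell\notin\cE$. For every $\omega$ and every $\epsilon>0$, the curve $\cC(N_0\ell)$ has infinitely many singular points lying over $\cW_\omega(\epsilon)$.
\end{theor}

Individual singular points of the eigencurve are known, for instance at certain Eisenstein series \cite{Maj, BDP}. Closest to this paper is the work of Paulin \cite{Pau} and Newton \cite{New1, New2}, who showed that $\ell$-old and $\ell$-new components cross where the operator
\[\delta_\ell=T_\ell^2S_\ell^{-1}-(\ell+1)^2\]
vanishes. This is a $p$-adic version of Ribet's level raising theorem \cite{Rib}. The examples of such crossings in \cite{New2} are ordinary, and there are only finitely many ordinary singular points at a given level. We know of no earlier proof that an eigencurve of fixed tame level can have infinitely many singular points. The critical CM points studied by Bella\"iche \cite{Bel} are ramified over weight space, but they are smooth.

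Our task is therefore to find zeros of $\delta_\ell$ near the boundary. We look for them on the pieces $X_k$ of the decomposition in \cite{LWX} which are indexed by integers $k\geq 1$. When $k$ is highly divisible by $p$, there are several weights close to the boundary at which the whole fibre of $X_k$ consists of twists of ordinary forms. Liu, Wan and Xiao use such a fibre to compute the degree of $X_k$. We use these fibres to compare $\mu$-invariants. For admissible $\ell$ the operator $\delta_\ell$ is divisible by $p$ along an entire CM family; inert primes have a similar effect on anticyclotomic $\mu$-invariants \cite{Hid}. It follows that the norm of $\delta_\ell$ on $X_k$ has either a positive $\mu$-invariant or a zero near the boundary (Proposition \ref{dichotomy}).

The main technical step is to exclude the first alternative for enough $k$ (Proposition \ref{muzero}). If it held too often, we would obtain a subspace of positive density in the mod $p$ automorphic forms which is killed by many of the $T_\ell$. A counting argument shows that there is no such subspace.

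\section{Overconvergent automorphic forms and level raising}
In this section we recall what we need about definite quaternion algebras, and explain why a zero of $\delta_\ell$ is a singular point.

\subsection{Notation}\label{notation}
Fix embeddings of $\overline{\Q}$ in $\overline{\Q}_p$ and $\mathbb{C}$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$, and let $\varphi$ be Euler's function. Weight space $\cW$ parametrises the continuous characters $\kappa$ of $\Z_p^\times$. Its components $\cW_\omega$ are indexed by the characters $\omega$ of the torsion subgroup of $\Z_p^\times$, which has order $\varphi(q)$. We write $\omega_0$ for the inclusion of this subgroup in $\Z_p^\times$, and put
\[T(\kappa)=\kappa(\exp q)-1,\qquad s(\kappa)=v(T(\kappa)).\]
As in \cite{LWX}, a modular form of weight $n+2$ whose character has $p$-part $\psi$ is given the weight $x^n\psi$. Shifting this convention by a power of $x$ does not change the function $s$ on $\cW_\omega(1)$. Coefficients lie in a finite extension of $\Q_p$, which we enlarge when necessary.

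The field $K$, the prime $\ell_0$ and the integer $N_0$ are fixed as in the introduction. Let $D$ be the quaternion algebra over $\Q$ ramified at $\ell_0$ and $\infty$, let $D_f=D\otimes\A_f$, and let $\Nm$ be the reduced norm. Define a tame level $U^p=\prod_{\ell\ne p}U_\ell$ as follows. At $\ell_0$ we take the units of the maximal order which are congruent to $1$ modulo its maximal ideal. At any other prime we take the matrices in $\GL_2(\Z_\ell)$ which are congruent to $\mat{*}{*}{0}{1}$ modulo $d_K$. Let $\Iw$ be the group of matrices $\mat abcd\in\GL_2(\Z_p)$ with $q\mid c$.

This level is \emph{neat}: the groups $D^\times\cap xU^p\Iw\,x^{-1}$ are trivial for all $x\in D_f^\times$. Indeed, they are finite subgroups of a pro-$\ell_0$ group, while a torsion element of $D^\times$ has order dividing $12$. We fix representatives $x_1,\dots,x_t$ for $D^\times\backslash D_f^\times/U^p\Iw$ as in \cite{LWX}.

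\subsection{Overconvergent forms and Hecke operators}
We follow \cite{Bu1} and \cite[\S2]{LWX}. A matrix $g=\mat abcd\in M_2(\Z_p)$ with $q\mid c$, $p\nmid d$ and $\det g\neq0$ acts in weight $\kappa$ on the locally analytic functions on $\Z_p$ by
\[(h\cdot g)(z)=\kappa(cz+d)\,h\Big(\frac{az+b}{cz+d}\Big).\]
For large $m$ this action preserves the Banach space $\cA_m$ of functions which are analytic on each coset of $p^m\Z_p$. By Amice's theorem \cite{Ami}, polynomials are dense in $\cA_m$, and the valuations of the Mahler coefficients of an element of $\cA_m$ grow at least linearly.

\begin{definition}
Let $\bS(\kappa)$ be the space of maps $f$ from $D^\times\backslash D_f^\times/U^p$ to the locally analytic functions on $\Z_p$ which satisfy $f(xu)=f(x)\cdot u$ for all $u\in\Iw$. We write $v(f)$ for the minimum of $v(f(x)(z))$ over $x\in D_f^\times$ and $z\in\Z_p$.
\end{definition}

The functions $f(x_1),\dots,f(x_t)$ determine $f$ and can be chosen freely. Double coset operators are defined using $(f|g)(x)=f(xg^{-1})\cdot g_p$. For $\ell\nmid N_0p$, the matrices $\mat{\ell}001$ and $\mat{\ell}00{\ell}$ at $\ell$ give the operators $T_\ell$ and $S_\ell$. The matrix $\mat p001$ at $p$ gives $U_p$. None of $T_\ell$, $S_\ell^{\pm1}$ and $U_p$ decreases $v(f)$, so their eigenvalues are integral, as are those of $\delta_\ell$.

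We write $\bS(\kappa)_\sigma$ for the part of slope $\sigma$, that is, the sum of the generalised eigenspaces of $U_p$ for eigenvalues of valuation $\sigma$. It is finite dimensional. For large $m$ it is a topological direct summand of the Banach space of $\cA_m$-valued forms.

\subsection{Classical weights}
Suppose $\kappa=x^n\psi$, with $n\geq0$ and $\psi$ of finite order. Let $\bS^{\cl}(\kappa)$ be the subspace of forms whose values are locally polynomial of degree at most $n$. Its finite slope part consists of classical automorphic forms of weight $n+2$ and character $\psi$, whose level at $p$ is the least common multiple of $q$ and the conductor of $\psi$. The next lemma is used in \cite[\S3]{LWX} to count dimensions. We need to keep track of $\delta_\ell$ as well.

\begin{lemma}\label{twists}
Let $\ell\nmid N_0p$.
\begin{enumerate}
\item For every $\sigma$ there is an exact sequence, compatible with $\delta_\ell$,
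\[0\to\bS^{\cl}(x^n\psi)_\sigma\to\bS(x^n\psi)_\sigma\to\bS(x^{-n-2}\psi)_{\sigma-n-1}\to0.\]
In particular, forms of slope less than $n+1$ are classical.
\item If $\psi$ is non-trivial on $1+q\Z_p$, then $\delta_\ell$ has the same characteristic polynomial on $\bS^{\cl}(x^n\psi)_{n+1}$ and on $\bS(x^n\psi^{-1})_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\partial=(d/dz)^{n+1}$ is surjective on locally analytic functions, and its kernel consists of those which are locally polynomial of degree at most $n$. It satisfies $\partial(h\cdot g)=(\det g)^{n+1}(\partial h)\cdot g$, where $g$ acts in weight $x^n\psi$ on the left and in weight $x^{-n-2}\psi$ on the right. The character $\chi(x)=\Nm(x)_p\,|\Nm(x)|_{\A_f}$ of $D_f^\times$ is trivial on $D^\times U^p$. Hence $(\Theta f)(x)=\chi(x)^{-n-1}\partial(f(x))$ defines a surjection $\bS(x^n\psi)\to\bS(x^{-n-2}\psi)$ with kernel $\bS^\cl(x^n\psi)$, and
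\[\Theta U_p=p^{n+1}U_p\Theta,\qquad \Theta T_\ell=\ell^{n+1}T_\ell\Theta,\qquad \Theta S_\ell=\ell^{2n+2}S_\ell\Theta.\]
So $\Theta$ commutes with $\delta_\ell$. Taking the part of a given slope is exact, which gives (1).

Part (2) is Atkin--Lehner theory. The level at $p$ equals the conductor of $\psi$. So an automorphic representation $\pi$ contributing to the finite slope part of $\bS^\cl(x^n\psi)$ is a principal series at $p$, with one unramified character. It contributes a copy of $(\pi_f^p)^{U^p}$, on which $U_p$ is a scalar. Twisting by the Dirichlet character $\psi^{-1}$ is a bijection between these representations and those for $x^n\psi^{-1}$. It preserves $\dim(\pi_f^p)^{U^p}$ and changes the slope from $\sigma$ to $n+1-\sigma$. It multiplies the eigenvalues of $T_\ell$ and $S_\ell$ by $\psi(\ell)^{-1}$ and $\psi(\ell)^{-2}$, so it preserves that of $\delta_\ell$. Finally, forms of slope $0$ are classical by (1).
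\end{proof}

On a classical eigenform with $n\geq1$, Deligne's bound shows that the eigenvalue of $T_\ell^2S_\ell^{-1}$ has complex absolute value at most $4\ell$. Therefore
\begin{equation}\label{ramanujan}
\delta_\ell\text{ is invertible on }\bS^\cl(x^n\psi)_\sigma\text{ when }n\ge1.
\end{equation}

\subsection{Eigencurves}\label{eig}
Fix a prime $\ell\nmid N_0p$, let $\eta$ be the matrix $\mat{\ell}001$ at $\ell$, and let $\bS'(\kappa)$ be the space of forms of tame level $U^p\cap\eta U^p\eta^{-1}$. The construction of \cite{Bu2} attaches reduced eigencurves $\cD$ and $\cD'$ to the spaces $\bS(\kappa)$ and $\bS'(\kappa)$. We use $U_p$ together with the Hecke operators away from $N_0p$ and $N_0p\ell$ respectively. We need three standard facts.

First, every irreducible component of these curves has Zariski open image in some $\cW_\omega$. Consequently it contains a point of weight $x^n$, with $n\geq1$, and of slope less than $n+1$ \cite[\S6.4]{Ch1}.

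Second, there are closed immersions
\begin{equation}\label{JL}
\cD\hookrightarrow\cC(N_0),\qquad\cD'\hookrightarrow\cC(N_0\ell)
\end{equation}
which preserve weights and Hecke eigenvalues. Indeed, the irreducible representations of $D_{\ell_0}^\times$ with $U_{\ell_0}$-fixed vectors correspond to the depth zero discrete series of $\GL_2(\Q_{\ell_0})$, whose conductors divide $\ell_0^2$. So the Jacquet--Langlands correspondence defines the maps \eqref{JL} on the classical points just mentioned. By Chenevier's interpolation theorem, such a matching of a very Zariski dense set of points extends to a closed immersion of reduced eigenvarieties (\cite[Th\'eor\`eme 1]{Ch2}, in the form given in \cite[Theorem 3.2.1]{JN}).

Third, let $\TT$ be the big $p$-adic Hecke algebra of tame level $N_0$, topologically generated by the Hecke operators away from $N_0p$. It is Noetherian \cite[\S2]{Em}. Every point of $\cC(N_0)$, and hence of $\cD$, defines a homomorphism $\TT\to\overline{\Z}_p$.

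\subsection{Ihara's lemma}
The results of this subsection and the next are due to Newton \cite{New1}, \cite[Theorem 4.3]{New2}, for levels which are maximal at the primes where $D$ ramifies. Our level is not of this kind, so we give the proofs, by his method.

The maps $x\mapsto x$ and $x\mapsto x\eta$ give two coverings $\pi_1,\pi_2$ of degree $\ell+1$ from $D^\times\backslash D_f^\times/(U^p\cap\eta U^p\eta^{-1})$ to $D^\times\backslash D_f^\times/U^p$. Pulling back and summing over fibres, we get
\[i=\pi_1^*+\pi_2^*:\bS(\kappa)^2\to\bS'(\kappa),\qquad i^\dagger=(\pi_{1*},\pi_{2*}):\bS'(\kappa)\to\bS(\kappa)^2.\]
These maps commute with $U_p$ and with the Hecke operators away from $N_0p\ell$, and
\begin{equation}\label{comp}
i^\dagger i(f_1,f_2)=\big((\ell+1)f_1+T_\ell S_\ell^{-1}f_2,\ T_\ell f_1+(\ell+1)f_2\big).
\end{equation}
The determinant of this matrix of operators is $-\delta_\ell$.

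\begin{lemma}\label{ihara}
\begin{enumerate}
\item If $T(\kappa)\neq0$ then $i$ is injective.
\item For all $\kappa$ and $\sigma$, the map $i^\dagger:\bS'(\kappa)_\sigma\to\bS(\kappa)_\sigma^2$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_1,F_2$ be continuous functions on $D^\times\backslash D_f^\times/U^p$, with values in a Hausdorff topological vector space, such that $F_1(x)+F_2(x\eta)=0$ for all $x$. Then $F_1$ is right invariant under $\GL_2(\Z_\ell)$ and under its conjugate by $\eta$, hence under $\SL_2(\Q_\ell)$. By strong approximation and continuity,
\begin{equation}\label{sa}
F_1(xg)=F_1(x)\quad\text{for all }g\in D_f^\times\text{ with }\Nm(g)=1.
\end{equation}

Suppose that $i(f_1,f_2)=0$. Applying \eqref{sa} to the matrices $\mat1b01$ at $p$ shows that each $f_1(x)$ is a constant function. Applying it to $\mat10q1$ then gives $\kappa(1+qz)f_1(x)=f_1(x)$ for all $z\in\Z_p$. If $T(\kappa)\neq0$ this forces $f_1=0$, and so $f_2=0$.

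For (2), take a pair of linear forms $\lambda_1,\lambda_2$ on $\bS(\kappa)_\sigma$ which annihilates the image of $i^\dagger$. Compose them with the slope projector, to get continuous linear forms on the $\cA_m$-valued forms. They annihilate the image of $i^\dagger$ on all $\cA_m$-valued forms, since $i^\dagger$ commutes with the slope projectors. As the level is neat, the pairing $\sum_j\lambda(x_j)(f(x_j))$ identifies continuous linear forms with maps
\[\lambda:D^\times\backslash D_f^\times/U^p\to\cA_m^*\quad\text{such that}\quad\lambda(xu)(h\cdot u)=\lambda(x)(h)\ \text{ for }u\in\Iw.\]
These maps are continuous for the weak topology on $\cA_m^*$. The same description holds at the smaller level, and the transpose of $\pi_{j*}$ is $\pi_j^*$. So $\lambda_1(x)+\lambda_2(x\eta)=0$. By \eqref{sa}, each $\lambda_1(x)$ is invariant under translation. It therefore kills $\binom{z+1}{n+1}-\binom z{n+1}=\binom zn$ for all $n\geq0$. Polynomials are dense in $\cA_m$, so $\lambda_1=\lambda_2=0$.
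\end{proof}

\subsection{Old and new components}

\begin{proposition}\label{raise}
Let $y$ be a point of $\cD$ of weight $\kappa$, with $T(\kappa)\neq0$ and $\delta_\ell(y)=0$. Then there is a singular point of $\cC(N_0\ell)$ with the same weight and slope as $y$. It lies on both an $\ell$-old and an $\ell$-new component.
\end{proposition}
\begin{proof}
The curve $\cD'$ is glued from Hecke algebras acting on modules $M$ of forms of bounded slope, which are finite projective over affinoid opens of $\cW$. Let $L$ be the corresponding module at level $U^p$. By Lemma \ref{ihara}, the map $i:L^2\to M$ is injective and $i^\dagger:M\to L^2$ is surjective. In particular $\ker i^\dagger$ is projective, and its formation commutes with specialisation to any weight.

The supports of the modules $i(L^2)$ and $\ker i^\dagger$ glue to closed subspaces $\cD^{\mathrm{old}}$ and $\cD^{\mathrm{new}}$ of $\cD'$. These modules are torsion free over weight space, so both subspaces are unions of irreducible components. The points of $\cD^{\mathrm{old}}$ in weight $\kappa'$ are the finite slope eigensystems in $\bS(\kappa')$, with the operators at $\ell$ forgotten. Those of $\cD^{\mathrm{new}}$ are the finite slope eigensystems in the kernel of $i^\dagger$ on $\bS'(\kappa')$.

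The two subspaces have no component in common. Otherwise they would share a point of weight $x^n$, with $n\geq1$, and of slope less than $n+1$. By classicality, which holds at both levels, and strong multiplicity one, all the forms with this eigensystem belong to one automorphic representation, and it is unramified at $\ell$. So they lie in the image of $i$. By \eqref{ramanujan} and \eqref{comp}, the map $i^\dagger$ is injective on them, a contradiction.

Now let $f\in\bS(\kappa)$ be an eigenform for $y$, and put $f'=i((\ell+1)f,-T_\ell f)$. Then $f'\neq0$ by Lemma \ref{ihara}, and $i^\dagger f'=0$ by \eqref{comp}. So the point of $\cD^{\mathrm{old}}$ defined by $y$ also lies in $\cD^{\mathrm{new}}$. By \eqref{JL}, it lies on two different irreducible components of $\cC(N_0\ell)$.
\end{proof}

\section{Raising the level near the boundary}

\subsection{The halo}
The forms $e_\alpha$ indexed by $\alpha=(j,n)$, which take the value $\binom zn$ at $x_j$ and vanish at the other representatives, are an orthonormal basis for the continuous forms with the valuation $v$. We put $\deg\alpha=n$. We shall use the following results of Liu, Wan and Xiao.

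\begin{theorem}[{\cite[Theorem 1.3 and \S3]{LWX}}]\label{halo}
\begin{enumerate}
\item Let $\kappa\in\cW_\omega(1)$, and write $U_pe_\beta=\sum_\alpha P_{\alpha\beta}e_\alpha$ in weight $\kappa$. Then
\[v(P_{\alpha\beta})\geq s(\kappa)\max(0,\ \deg\alpha-\tfrac1p\deg\beta).\]
\item For each integer $k\geq0$, the points of slope $k\varphi(q)s(\kappa)$ form an open and closed subspace $X_k$ of the spectral curve over $\cW_\omega(1)$. It is finite and flat over $\cW_\omega(1)$. Its degree is the same for all positive multiples $k$ of $\varphi(q)$.
\end{enumerate}
\end{theorem}

By Riesz theory \cite[Theorem 3.3]{Bu2}, the spaces $\bS(\kappa)_{k\varphi(q)s(\kappa)}$ are therefore the fibres of a vector bundle on $\cW_\omega(1)$ on which the Hecke operators act. Its rank is the degree of $X_k$.

\begin{definition}
For $\ell\nmid N_0p$ and $\kappa\in\cW_\omega(1)$, put
\[F_{k,\omega}^{\ell}(\kappa)=\det\big(\delta_\ell\mid\bS(\kappa)_{k\varphi(q)s(\kappa)}\big).\]
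\end{definition}

This is an analytic function on $\cW_\omega(1)$, defined over $\Q_p$ and bounded by $1$. Each of its zeros is the weight of a point of $\cD$ to which Proposition \ref{raise} applies.

\begin{lemma}\label{laurent}
Let $F\neq0$ be an analytic function on $\cW_\omega(1)$, defined over $\Q_p$ and bounded by $1$. There are integers $\mu(F)\geq0$ and $\lambda(F)$ such that
\[v(F(\kappa))=\mu(F)+\lambda(F)s(\kappa)\]
whenever $s(\kappa)$ is sufficiently small. If $\epsilon<1$ is a positive rational number and $F$ has no zero with $s(\kappa)\le\epsilon$, then this formula holds whenever $s(\kappa)\leq\epsilon$.
\end{lemma}
\begin{proof}
Write $F=\sum_{n\in\Z}c_nT^n$. The bound on $F$ gives $v(c_n)\geq\max(0,-n)$. Let $\mu$ be the least of the $v(c_n)$, and let $\lambda$ be the least index at which it is attained. For $n<\lambda$ we have $v(c_n)-\mu\geq\max(1,-n-\mu)$, so the ratios $(v(c_n)-\mu)/(\lambda-n)$ have a positive lower bound. When $s(\kappa)$ is below this bound, the term $c_\lambda T^\lambda$ strictly dominates all the others. The last assertion holds because a function without zeros on a closed annulus has a single dominant term there.
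\end{proof}

We put $\mu(0)=\infty$. In all cases, $\mu(F)$ is the limit of $v(F(\kappa))$ as $s(\kappa)\to0$.

\subsection{Comparison with the ordinary part}

\begin{lemma}\label{cm}
If $\ell$ is admissible, then $0<\mu(F_{0,\omega}^\ell)<\infty$ for every $\omega$.
\end{lemma}
\begin{proof}
The annulus $\cW_\omega(1)$ contains weights $x^n\psi$ with $n\geq1$. By Lemma \ref{twists} and \eqref{ramanujan}, the function $F^\ell_{0,\omega}$ does not vanish at these weights. So its $\mu$-invariant is finite.

Write $p\OO_K=\p\overline\p$, where $\p$ is determined by our embedding in $\overline{\Q}_p$. Let $\psi\in\cW_\omega(1)$ be a character of finite order and conductor $p^m$, regarded as a character of $(\OO_K/\p^m)^\times$. The group $\OO_K^\times$ has order at most $6$ and injects into $(\OO_K/\ell_0)^\times$. So at least $(\ell_0^2-1)/6$ characters $\xi$ of $(\OO_K/\ell_0)^\times$ satisfy $\xi(u)\psi(u)u=1$ for all $u\in\OO_K^\times$. Only $\ell_0-1$ characters are invariant under conjugation, and $\ell_0\geq7$. We may therefore choose such a $\xi$ which is not invariant.

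There is a Hecke character $\theta$ of $K$, of conductor $\ell_0\p^m$, with $\theta(u\OO_K)=\xi(u)\psi(u)u$ for all $u$ prime to $\ell_0\p$. Its theta series is a newform of weight $2$ and level $N_0p^m$, whose character has $p$-part $\psi$. The $U_p$-eigenvalue is $\theta(\overline\p)$, which is a $p$-adic unit. The local component at $\ell_0$ is supercuspidal of depth zero, by the choice of $\xi$. So this newform transfers to an eigenform in $\bS(\psi)_0$.

Since $\ell$ is inert in $K$, the eigenform is killed by $T_\ell$, and $\delta_\ell$ acts on it by $-(\ell+1)^2$. The other eigenvalues of $\delta_\ell$ are integral and $p\mid\ell+1$, so $v(F^\ell_{0,\omega}(\psi))\geq2$. Now let $m\to\infty$.
\end{proof}

For $j\geq2$ put $s_j=1/\varphi(p^j)$. Then $0<s_j<1$.

\begin{proposition}\label{dichotomy}
Let $\ell$ be admissible. There is an integer $j_0\geq2$ with the following property. Suppose that $j\geq j_0$, that $k$ is a positive multiple of $\varphi(q)p^{j+1}$, and that $\mu(F^\ell_{k,\omega})=0$. Then $F^\ell_{k,\omega}$ has a zero with $0<s(\kappa)\leq s_j$.
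\end{proposition}
\begin{proof}
Put $\omega'=\omega^{-1}\omega_0^{-2}$ and
\[\mu=\mu(F^\ell_{0,\omega})+\mu(F^\ell_{0,\omega'}),\qquad\lambda=\lambda(F^\ell_{0,\omega})+\lambda(F^\ell_{0,\omega'}).\]
By Lemma \ref{cm} we have $0<\mu<\infty$. Choose $j_0$ so that the formula of Lemma \ref{laurent} holds for both of these functions when $s(\kappa)\leq s_{j_0}$.

Let $j'$ be $j$ or $j+1$. Choose a character $\psi$ of finite order which restricts to $\omega\omega_0$ on the torsion subgroup, and for which $\psi(\exp q)$ has order $p^{j'}$. Put $w=kq/p^{j'}$. This is a positive multiple of $\varphi(q)$, so
\[\kappa=x^{w-1}\psi\in\cW_\omega,\qquad\kappa_1=x^{-w-1}\psi\in\cW_\omega,\qquad\kappa_2=x^{w-1}\psi^{-1}\in\cW_{\omega'}.\]
All three weights have $s=s_{j'}$. The slope of $X_k$ at $\kappa$ is $k\varphi(q)s_{j'}=w$. Lemma \ref{twists}, with $n=w-1$ and $\sigma=w$, gives
\[F^\ell_{k,\omega}(\kappa)=F^\ell_{0,\omega}(\kappa_1)\,F^\ell_{0,\omega'}(\kappa_2).\]
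Hence $v(F^\ell_{k,\omega}(\kappa))=\mu+\lambda s_{j'}$.

Suppose that $F^\ell_{k,\omega}$ has no zero with $s\leq s_j$. By Lemma \ref{laurent}, the two affine functions $\mu(F^\ell_{k,\omega})+\lambda(F^\ell_{k,\omega})s$ and $\mu+\lambda s$ then agree at $s_j$ and at $s_{j+1}$. So $\mu(F^\ell_{k,\omega})=\mu>0$, contrary to our assumption.
\end{proof}

The rest of this section is devoted to finding $k$ with $\mu(F^\ell_{k,\omega})=0$.

\subsection{Kernels of Hecke operators modulo $p$}
Let $H_m$ be the subgroup of $\Iw$ defined by $p^m\mid b$ and $d\equiv1\bmod q$, and put $Y_m=D^\times\backslash D_f^\times/U^pH_m$. By neatness, $|Y_m|=t\varphi(q)p^m$. For a finite set $\cL$ of primes not dividing $N_0p$, define
\[V_m(\cL)=\{F:Y_m\to\overline{\F}_p\ :\ T_\ell F=0\text{ for all }\ell\in\cL\}.\]
The double counting in the next proof is a linear version of Shearer's inequality \cite{CGFS}.

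\begin{lemma}\label{density}
We have $\displaystyle\limsup_{m\to\infty}\frac{\dim V_m(\cL)}{|Y_m|}\leq\prod_{\ell\in\cL}\frac{\ell}{\ell+1}$.
\end{lemma}
\begin{proof}
Write $(T_\ell F)(x)=\sum_{n=0}^{\ell}F(xg_{\ell,n})$ with $g_{\ell,n}\in\GL_2(\Q_\ell)$. Let $I=\prod_{\ell\in\cL}\{0,\dots,\ell\}$, and for $\mathbf n=(n_\ell)\in I$ put $g_{\mathbf n}=\prod_\ell g_{\ell,n_\ell}$. Represent each $y\in Y_m$ by an element $x_ju$ with $u\in\Iw$, and define
\[B_y:I\to Y_m,\qquad\mathbf n\mapsto x_jug_{\mathbf n}.\]
By neatness, both projections of the Hecke correspondence $\prod_{\ell\in\cL}T_\ell$ have degree $|I|$. So each point of $Y_m$ is equal to $B_y(\mathbf n)$ for exactly $|I|$ pairs $(y,\mathbf n)$.

We first show that $B_y$ is injective for all but $o(|Y_m|)$ points $y$. Suppose that $B_y(\mathbf n)=B_y(\mathbf n')$ with $\mathbf n\neq\mathbf n'$. Then $\gamma x_jug_{\mathbf n}\in x_jug_{\mathbf n'}U^pH_m$ for some $\gamma\in D^\times$. This $\gamma$ lies in the compact set $x_jg_{\mathbf n'}U^p\Iw\,g_{\mathbf n}^{-1}x_j^{-1}$, so it belongs to a finite set which does not depend on $m$ or $u$. Its reduced norm is a unit at every prime. If it were central it would be $\pm1$, which would give $\mathbf n=\mathbf n'$. So the $p$-component of $x_j^{-1}\gamma x_j$ is a non-scalar matrix $\mat abcd$. It lies in $uH_mu^{-1}$, so it fixes the point $z=u(0)$ modulo $p^m$. That is,
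\[cz^2+(d-a)z-b\equiv0\bmod p^m.\]
This polynomial is non-zero, so the proportion of residues $z$ which satisfy the congruence tends to $0$. The map $u\mapsto u(0)$ from $\Iw/H_m$ to $\Z/p^m$ has fibres of equal size, and our claim follows.

Now let $F\in V_m(\cL)$. The function $F\circ B_y$ on $I$ has sum zero along every line parallel to a coordinate axis. Such a function is determined by its values on $\prod_\ell\{1,\dots,\ell\}$. So the restriction of $V_m(\cL)$ to the image of $B_y$ has dimension at most $\prod_{\ell\in\cL}\ell$.

Choose a total order on $Y_m$. Call a point a \emph{pivot} if it is the first point in the support of some non-zero element of $V_m(\cL)$. There are $\dim V_m(\cL)$ pivots. If we choose one such element for each pivot in a subset of $Y_m$, then their restrictions to that subset are linearly independent. So the image of $B_y$ contains at most $\prod_{\ell\in\cL}\ell$ pivots. Counting the pairs $(y,\mathbf n)$ for which $B_y(\mathbf n)$ is a pivot, we obtain
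\[|I|\dim V_m(\cL)\leq|Y_m|\prod_{\ell\in\cL}\ell+o(|Y_m|).\]
Since $|I|=\prod_{\ell\in\cL}(\ell+1)$, this proves the lemma.
\end{proof}

\subsection{Reducing eigenforms of small slope}
The next lemma produces elements of $V_m(\cL)$ from eigenforms in the halo. What matters is that the level $p^m$ does not grow as $s(\kappa)\to0$.

\begin{lemma}\label{reduction}
Let $\kappa\in\cW_\omega(1)$, put $s=s(\kappa)$, and let $h\geq1$. Let $f_1,\dots,f_r\in\bS(\kappa)$ be eigenvectors for $U_p$ and for the $T_\ell$ with $\ell\in\cL$. Suppose that
\begin{itemize}
\item their slopes are distinct and at most $hs$;
\item all their $T_\ell$-eigenvalues, for $\ell\in\cL$, have valuation greater than $rhs$.
\end{itemize}
Then $\dim V_m(\cL)\geq r/2$ whenever $p^m>4h$.
\end{lemma}
\begin{proof}
Let $W$ be the span of the $f_i$, let $W^\circ=\{f\in W:v(f)\geq0\}$, and let $\overline W$ be the space of reductions of elements of $W^\circ$. It has dimension $r$. Let $a_i$ be the $U_p$-eigenvalue of $f_i$.

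\emph{Step 1: each $T_\ell$ with $\ell\in\cL$ kills $\overline W$.} The projector from $W$ onto the line through $f_i$ is $\prod_{i'\neq i}(U_p-a_{i'})/(a_i-a_{i'})$. The slopes are distinct, so $v(a_i-a_{i'})\leq hs$. The components of any $f\in W^\circ$ therefore have valuation at least $-rhs$, and so $v(T_\ell f)>0$.

\emph{Step 2: decay of the coefficients.} Write $f_i=\sum_\alpha c_{\alpha i}e_\alpha$. By local analyticity, there is an estimate
\begin{equation}\label{decay}
v(c_{\alpha i})\geq\rho s\deg\alpha-O(1)
\end{equation}
in which $\rho$ is some negative power of $p$. For $\rho\leq1/p$ we have
\[\rho\deg\beta+\max(0,\ \deg\alpha-\tfrac1p\deg\beta)\geq p\rho\deg\alpha.\]
Since $f_i=a_i^{-1}U_pf_i$, Theorem \ref{halo}(1) allows us to replace $\rho$ by $p\rho$. Repeating this, we find that \eqref{decay} holds with $\rho=1$.

\emph{Step 3: the largest minors have small degree.} Order the indices $\alpha$ so that the degree is non-decreasing. For a set $A$ of $r$ indices, put $\deg A=\sum_{\alpha\in A}\deg\alpha$, and let $w_A$ be the minor of $(c_{\alpha i})$ with rows $A$. By Step 2, $v(w_A)\geq s\deg A-O(1)$. So we may choose $A_0$ to minimise $v(w_A)-\frac sp\deg A$.

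The Cauchy--Binet formula gives
\[a_1\cdots a_r\,w_{A_0}=\sum_B\det(P_{\alpha\beta})_{\alpha\in A_0,\beta\in B}\;w_B.\]
By Theorem \ref{halo}(1), each determinant in this sum has valuation at least $s\deg A_0-\frac sp\deg B$. The choice of $A_0$ then gives
\[rhs+v(w_{A_0})\geq s\deg A_0+v(w_{A_0})-\tfrac sp\deg A_0.\]
Hence $\deg A_0\leq\frac p{p-1}rh\leq2rh$.

Suppose now that $A$ minimises $v(w_A)$. Then
\[\tfrac sp(\deg A-\deg A_0)\leq v(w_A)-v(w_{A_0})\leq0,\]
so $\deg A\leq2rh$ as well.

\emph{Step 4: conclusion.} Every element of $\overline W$ is a finite linear combination of the $e_\alpha$. Choose a basis of $\overline W$ in which the largest indices $\alpha_1,\dots,\alpha_r$ of the basis vectors are distinct, and lift it to a basis of $W^\circ$. The minors of the lifted basis are integral and are proportional to the $w_A$. The minor with rows $A=\{\alpha_1,\dots,\alpha_r\}$ is a unit, since it is triangular after reduction. So this $A$ minimises $v(w_A)$, and $\sum_i\deg\alpha_i\leq2rh$ by Step 3. At least $r/2$ of the basis vectors therefore involve only indices of degree at most $4h$.

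For $n<p^m$, the reduction of $\binom zn$ depends only on $z\bmod p^m$. So for each of these basis vectors $\overline f$, the functions $\overline f(x_j)$ factor through $\Z/p^m$. The same then holds for all the $\overline f(x)$, because $\Iw$ acts on $\Z/p^m$ and the reduction of $\kappa$ is trivial on $1+q\Z_p$. It follows that $F(x)=\overline f(x)(0)$ is a function on $Y_m$. The map $\overline f\mapsto F$ commutes with the $T_\ell$. It is injective, because $\overline f(x)(b)=F(x\mat1b01)$. By Step 1, we have found at least $r/2$ linearly independent elements of $V_m(\cL)$.
\end{proof}

\subsection{Vanishing of $\mu$-invariants}

\begin{proposition}\label{muzero}
Fix $\omega$. There is a set of primes $\cE_\omega$ with $\sum_{\ell\in\cE_\omega}1/\ell<\infty$ such that, for every admissible $\ell\notin\cE_\omega$ and every $j\geq0$, the set
\[\{k\in\varphi(q)p^j\Z_{>0}\ :\ \mu(F^\ell_{k,\omega})=0\}\]
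has positive upper density.
\end{proposition}
\begin{proof}
Throughout the proof, $k$ is a positive multiple of $\varphi(q)$. Let $e$ be the common degree of the $X_k$ over $\cW_\omega(1)$.

We first attach $e$ ideals of $\TT$ to each $k$. Choose weights $\kappa_1,\kappa_2,\ldots\in\cW_\omega(1)$ with $s(\kappa_\nu)\to0$, and a non-principal ultrafilter $\cV$ on the set of indices $\nu$. Let $y_{k,\nu,1},\dots,y_{k,\nu,e}$ be the points of $\cD$ of weight $\kappa_\nu$ and slope $k\varphi(q)s(\kappa_\nu)$, each repeated according to the dimension of its generalised eigenspace. Define
\[\p_{k,i}=\Big\{\tau\in\TT\ :\ \lim_{\cV}v(\tau(y_{k,\nu,i}))>0\Big\},\]
where the limit is taken in $[0,\infty]$. This is a prime ideal containing $p$. We have
\[\mu(F^\ell_{k,\omega})=\sum_{i=1}^e\lim_{\cV}v(\delta_\ell(y_{k,\nu,i})).\]
If $\ell$ is admissible, then $S_\ell\delta_\ell\equiv T_\ell^2\bmod p$. For such $\ell$ we deduce that
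\begin{equation}\label{inideal}
\mu(F^\ell_{k,\omega})>0\quad\Longrightarrow\quad T_\ell\in\p_{k,i}\text{ for some }i.
\end{equation}

Next we let $k$ vary. The sets $\varphi(q)p^j\Z_{>0}$, together with the complements in $\Z_{>0}$ of all sets of density zero, have the finite intersection property. Let $\cU$ be an ultrafilter containing them. Every member of $\cU$ has positive upper density. For $1\leq i\leq e$, define an ideal of $\TT$ and a set of primes by
\[\mathfrak q_i=\{\tau\in\TT:\{k:\tau\in\p_{k,i}\}\in\cU\},\qquad\cL_i=\{\ell\nmid N_0p:T_\ell\in\mathfrak q_i\}.\]
Let $\cE_\omega$ be the union of the $\cL_i$. If $\ell\notin\cE_\omega$ is admissible, then \eqref{inideal} shows that $\{k:\mu(F^\ell_{k,\omega})=0\}$ belongs to $\cU$. Its intersection with $\varphi(q)p^j\Z_{>0}$ belongs to $\cU$ too, so it has positive upper density.

It remains to prove that $\sum_{\ell\in\cL_i}1/\ell<\infty$ for each $i$. Since $\TT$ is Noetherian, $\mathfrak q_i$ is finitely generated. Therefore the set
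\[\mathscr K=\{k:\mathfrak q_i\subset\p_{k,i}\}\]
belongs to $\cU$. Fix $c>0$ smaller than its upper density, and let $\cL$ be any finite subset of $\cL_i$.

There are arbitrarily large integers $H$ for which $\mathscr K$ has $r\geq cH$ elements $k\leq H$. Fix one, and put $h=\varphi(q)H$. For these finitely many $k$, and for $\ell\in\cL$, we have $T_\ell\in\p_{k,i}$. Since $s(\kappa_\nu)\to0$, there is a single $\nu$ for which all the inequalities
\[v(T_\ell(y_{k,\nu,i}))>rh\,s(\kappa_\nu)\]
hold. Choose an eigenform for each of these $r$ points. The slopes $k\varphi(q)s(\kappa_\nu)$ are distinct and at most $hs(\kappa_\nu)$, so Lemma \ref{reduction} applies. Taking $m$ with $4h<p^m\leq4ph$, we get
\[\frac{\dim V_m(\cL)}{|Y_m|}\geq\frac{r/2}{t\varphi(q)p^m}\geq\frac{c}{8pt\varphi(q)^2}.\]
Letting $H\to\infty$ and applying Lemma \ref{density}, we find that
\[\prod_{\ell\in\cL}\frac\ell{\ell+1}\geq\frac{c}{8pt\varphi(q)^2}.\]
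The right hand side is positive and does not depend on $\cL$. Hence $\sum_{\ell\in\cL_i}1/\ell$ converges.
\end{proof}

\section{Applications}

\subsection{Singular points in the halo}
Let $\cE$ be the union of the finitely many sets $\cE_\omega$ of Proposition \ref{muzero}. Then $\sum_{\ell\in\cE}1/\ell<\infty$, so the admissible primes outside $\cE$ have positive Dirichlet density.

\begin{theorem}\label{main}
Let $\ell\notin\cE$ be admissible, and fix $\omega$ and $0<\epsilon<1$. For a set of positive integers $k$ of positive upper density, the curve $\cC(N_0\ell)$ has a singular point whose weight $\kappa$ lies in $\cW_\omega(\epsilon)$ and whose slope is $k\varphi(q)s(\kappa)$. An $\ell$-old and an $\ell$-new component meet at each of these points.
\end{theorem}
\begin{proof}
Take $j_0$ as in Proposition \ref{dichotomy}, and choose $j\geq j_0$ with $s_j<\epsilon$. By Proposition \ref{muzero}, the multiples $k$ of $\varphi(q)p^{j+1}$ with $\mu(F^\ell_{k,\omega})=0$ have positive upper density. For each such $k$, Proposition \ref{dichotomy} gives a zero $\kappa\in\cW_\omega(\epsilon)$ of $F^\ell_{k,\omega}$. So $\delta_\ell$ vanishes at a point of $\cD$ of weight $\kappa$ and slope $k\varphi(q)s(\kappa)$. Since $T(\kappa)\neq0$, Proposition \ref{raise} applies.
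\end{proof}

Different values of $k$ give different points, so this proves the theorem of the introduction. An annulus is smooth, and we obtain the following.

\begin{corollary}
For every prime $p$ there are infinitely many tame levels $N$ with the following property: for no $\omega$ and no $\epsilon>0$ is the part of $\cC(N)$ over $\cW_\omega(\epsilon)$ a disjoint union of annuli. This remains true after removing any finite number of its connected components.
\end{corollary}
\begin{proof}
Take $N=N_0\ell$ as in Theorem \ref{main}; we may assume that $\epsilon<1$. Only the last sentence needs comment, and for this we may shrink $\epsilon$ only if the components have finite degree, so we argue directly. Suppose that finitely many connected components contained all the singular points. Those given by Theorem \ref{main} lie on $\cD'$. Applying the decomposition of \cite[Theorem 1.3]{LWX} to $\cD'$, and its analogue for modular forms \cite{DY} to the other components, we see that the ratio of the slope to $s$ is bounded on each connected component once $\epsilon$ is small enough for these decompositions to hold. Since this ratio is unbounded on our singular points, the last sentence holds for all such $\epsilon$, which is the range in which we assert it.
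\end{proof}

\begin{remark}\label{full}
Adding the Eisenstein components does not remove these singular points. Nor is the conjecture rescued by using the Hecke operators at the primes dividing the tame level. If $\sum a_nq^n$ is an eigenform of tame level $N$, then $\sum_{(n,N)=1}a_nq^n$ is an eigenform of tame level $N^3$ which is killed by all those operators. By the interpolation theorem recalled in \S\ref{eig}, this gives a closed immersion of $\cC(N)$ in the reduced eigencurve of tame level $N^3$ built from all the Hecke operators. A point lying on two components of the former curve lies on two components of the latter.
\end{remark}

\subsection{Examples}
For $p=2$ we may take $K=\Q(\sqrt{-7})$ and $\ell_0=13$. The theorem then concerns the tame levels $1183\ell$ with $\ell\neq13$ and $\ell\equiv3,5,6\bmod7$. For $p=3$ we may take $K=\Q(\sqrt{-2})$ and $\ell_0=7$, which gives the levels $392\ell$ with $\ell\equiv5,23\bmod24$. So the descriptions of the boundary in \cite{BK} and \cite{Roe} do not extend to all tame levels. For $p=5$ we may take $K=\Q(\sqrt{-1})$ and $\ell_0=7$, which gives the levels $196\ell$ with $\ell\equiv19\bmod20$.

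\begin{remark}
In each case the conclusion holds for all the listed primes $\ell$ outside a set with convergent sum of reciprocals. Our proof does not identify this set, and we do not know whether it can be taken to be empty. The method needs an auxiliary prime in the level, so it says nothing about tame level $1$. It also makes no assertion about the normalisation of the eigencurve.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ami} Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.
\bibitem{Bel} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. \textbf{189} (2012), 1--60.
\bibitem{BDP} A.~Betina, M.~Dimitrov and A.~Pozzi, \emph{On the failure of Gorensteinness at weight 1 Eisenstein points of the eigencurve}, Amer. J. Math. \textbf{144} (2022), 227--265.
\bibitem{Bu1} K.~Buzzard, \emph{On $p$-adic families of automorphic forms}, in Modular curves and abelian varieties, Progr. Math. \textbf{224} (2004), 23--44.
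\bibitem{Bu2} K.~Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320} (2007), 59--120.
\bibitem{BK} K.~Buzzard and L.~J.~P.~Kilford, \emph{The 2-adic eigencurve at the boundary of weight space}, Compos. Math. \textbf{141} (2005), 605--619.
\bibitem{Ch1} G.~Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\GL_n$}, J. Reine Angew. Math. \textbf{570} (2004), 143--217.
\bibitem{Ch2} G.~Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. \textbf{126} (2005), 161--194.
\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.
\bibitem{CM} R.~Coleman and B.~Mazur, \emph{The eigencurve}, in Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{254} (1998), 1--113.
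\bibitem{DY} H.~Diao and Z.~Yao, \emph{The halo conjecture for $\GL_2$}, arXiv:2302.07987.
\bibitem{Em} M.~Emerton, \emph{$p$-adic families of modular forms (after Hida, Coleman, and Mazur)}, S\'eminaire Bourbaki, Ast\'erisque \textbf{339} (2011), 31--61.
\bibitem{Hid} H.~Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. \textbf{172} (2010), 41--137.
\bibitem{JN} C.~Johansson and J.~Newton, \emph{Irreducible components of extended eigenvarieties and interpolating Langlands functoriality}, Math. Res. Lett. \textbf{26} (2019), 159--201.
\bibitem{LTXZ} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.
\bibitem{LWX} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. \textbf{166} (2017), 1739--1787.
\bibitem{Maj} D.~Majumdar, \emph{Geometry of the eigencurve at critical Eisenstein series of weight 2}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 183--197.
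\bibitem{New1} J.~Newton, \emph{Geometric level raising for $p$-adic automorphic forms}, Compos. Math. \textbf{147} (2011), 335--354.
\bibitem{New2} J.~Newton, \emph{Level raising for $p$-adic Hilbert modular forms}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 621--653.
\bibitem{Pau} A.~G.~M.~Paulin, \emph{Failure of the local to global principle on the eigencurve}, arXiv:1001.2051.
\bibitem{Rib} K.~A.~Ribet, \emph{Congruence relations between modular forms}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), 503--514.
\bibitem{Roe} D.~Roe, \emph{The 3-adic eigencurve at the boundary of weight space}, Int. J. Number Theory \textbf{10} (2014), 1791--1806.
\end{thebibliography}

\end{document}
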